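\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\numberwithin{equation}{section}

\begin{document}

\title[Edge scaling limits for the ellipse ensemble]{A short proof of the edge scaling limits for the ellipse ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bender showed that the rightmost eigenvalues of the complex elliptic Ginibre
ensemble pass from Poisson to Airy statistics when the non-Hermiticity
$1-\tau$ is of order $n^{-1/3}$. A short proof of his theorem is given. It
covers all regimes, and both the point process and the distribution of the
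largest real part. Mehler's formula expresses the correlation kernel as a
Fourier coefficient, and one elementary inequality for a M\"obius map allows
the limits to be taken by dominated convergence. In the Poisson regime only
the density has to be computed, since the decay of correlations follows from
positivity.
\end{abstract}

\maketitle

\section{Introduction of the model}

\subsection{Introduction}
The largest eigenvalue of a matrix from the Gaussian unitary ensemble (GUE)
fluctuates according to the Tracy-Widom distribution $F_{TW}$, \cite{TW}. For
a Ginibre matrix, whose entries are independent complex Gaussians, the largest
real part of an eigenvalue follows instead the Gumbel distribution
$F_G(t)=e^{-e^{-t}}$, like the maximum of independent normal variables.
Bender \cite{Bender} described the whole transition between these two
behaviours in a family of ensembles joining the two models.

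His proof starts from a double contour integral for the correlation kernel. It
requires two saddle point analyses, seven lemmas of estimates, and two further
arguments to dominate the density. The purpose of this paper is to prove the
same theorem with a single integral, which is never deformed or split into
pieces, and a single estimate on its integrand.

\subsection{The ellipse ensemble}
For $0\le\tau<1$, the \emph{ellipse ensemble}, or elliptic Ginibre ensemble,
is the probability measure on complex $n\times n$ matrices with density
proportional to
\[
\exp\Big\{-\frac{n}{1-\tau^2}\big(\operatorname{Tr}AA^*-\tau\re\operatorname{Tr}A^2\big)\Big\}.
\]
It is the Ginibre ensemble at $\tau=0$ and tends to the GUE as $\tau\to1$. We
start from the same known fact as \cite{Bender}, see \cite{DGIL,FKS}: the
eigenvalues form a determinantal point process on $\mathbb C\cong\R^2$ with
correlation kernel
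\begin{equation}\label{kernel}
K_n^\tau(z_1,z_2)=\sum_{k=0}^{n-1}\phi_k(z_1)\overline{\phi_k(z_2)},\qquad
\phi_k(z)=\frac{\sqrt n\,P_k(\sqrt n z)\,e^{-nQ(z)/2}}{(\pi k!)^{1/2}(1-\tau^2)^{1/4}}.
\end{equation}
Here
\[
Q(z)=\frac{(\re z)^2}{1+\tau}+\frac{(\im z)^2}{1-\tau},\qquad
P_k(z)=\Big(\frac\tau2\Big)^{k/2}H_k\Big(\frac z{\sqrt{2\tau}}\Big),
\]
$H_k$ is the Hermite polynomial with leading coefficient $2^k$, and
$P_k(z)=z^k$ if $\tau=0$. When $\tau=\tau_n$ depends on $n$, the edge is
governed by
\[
\sigma_n=n^{1/6}\sqrt{1-\tau_n}.
\]
The limit is a Poisson process if $\sigma_n\to\infty$, and a deformed Airy
process if $\sigma_n\to\sigma<\infty$.

Parts of this result have been derived again since \cite{Bender}. Akemann and
Phillips \cite{AP} obtain the deformed Airy kernel from Plancherel-Rotach
asymptotics, leaving out some technical details. They, and Bothner and Little
\cite{BL}, reach the Poisson or Gumbel limit by letting $\sigma\to\infty$
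\emph{after} $n\to\infty$. Two other papers are closer to this one, and an
idea is taken from each. Akemann, Duits and Molag \cite{ADM} write
\eqref{kernel} as a single contour integral of the Mehler kernel, analyze it
by steepest descent, and recover the deformed Airy kernel among many other
limits; see also \cite{ADM2}. Lemma \ref{integral} below is their
representation in other coordinates. Cipolloni, Erd\H os, Schr\"oder and Xu
\cite{CESX} give a short proof of the Poisson limit for $\tau=0$. Following
Rider and Sinclair \cite{RS}, they reduce it to the convergence of a trace and
the smallness of a Hilbert-Schmidt norm, which they verify by asymptotics of
the incomplete gamma function on and off the diagonal. We know of no proof
other than Bender's that covers every sequence with $\sigma_n\to\infty$.

The simplification here comes from two observations. First, the real part of
the exponent in the single integral is controlled by a M\"obius map, which
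takes the circle of integration to a circle. This gives a Gaussian bound on
the entire contour, uniform in $\tau$ (Lemma \ref{circle}). The bound replaces
the steepest descent analysis in both regimes, and it also supplies the
majorant of the density needed for the rightmost eigenvalue. Second, the
Poisson regime needs no asymptotics off the diagonal. The kernel
\eqref{kernel} is dominated as an operator by the full sum over $k\geq0$, and
the modulus of that sum is an explicit Gaussian. Comparison with the full sum
is a standard device for polynomial kernels; here it suffices to make the
Hilbert-Schmidt norm small.

Besides \eqref{kernel}, the proof uses only Mehler's formula and general facts
about point processes.

\section{Formulation of results}

\subsection{Preliminaries on determinantal point processes}
Points of $\R^2$ are written $\zeta=(\xi,\eta)$, and
$\Lambda_t=(t,\infty)\times\R$. A point process $Z$ on $\R^2$ is
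\emph{determinantal} with kernel $K$ if its correlation functions with respect
to Lebesgue measure are $\rho_k=\det(K(\zeta_i,\zeta_j))_{i,j=1}^k$. These are
unchanged if $K$ is multiplied by $e^{i(\alpha(\zeta_1)-\alpha(\zeta_2))}$ for
a real function $\alpha$. The \emph{last particle distribution} of $Z$ is
$F(t)=\mathbb P[Z\cap\Lambda_t=\emptyset]$. \emph{Weak convergence} will be
proved in the following form: the joint law of the numbers of points in any
finite family of disjoint bounded Borel sets converges.

The next lemma is a variant of a standard criterion, compare
\cite[Theorem 5]{Soshnikov} and \cite[Lemma 2.1]{Bender}. It is proved in the
appendix.

\begin{lemma}\label{criterion}
Let $Z_n$ be determinantal processes on $\R^2$ with Hermitian positive
semidefinite kernels $K_n$. Suppose that
\begin{itemize}
\item[(a)] $K_n(\zeta,\zeta)\to K(\zeta,\zeta)$ for every $\zeta$, and
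$K_n\to K$ in measure on bounded subsets of $\R^4$;
\item[(b)] for every $t$ there is a $B\in L^1(\Lambda_t)$ such that
$K_n(\zeta,\zeta)\le B(\zeta)$ on $\Lambda_t$ for all large $n$.
\end{itemize}
Then $K$ is the kernel of a determinantal process $Z$ with finitely many points
in each $\Lambda_t$ almost surely, $Z_n$ converges weakly to $Z$, and for
every $t$
\begin{equation}\label{last}
\begin{split}
\lim_{n\to\infty}\mathbb P[Z_n\cap\Lambda_t=\emptyset]
&=\mathbb P[Z\cap\Lambda_t=\emptyset]\\
&=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{\Lambda_t^k}
\det(K(\zeta_i,\zeta_j))_{i,j=1}^k\,\ud^k\zeta.
\end{split}
\end{equation}
\end{lemma}

\subsection{The limiting processes}
Let $Z_P$ be the Poisson process on $\R^2$ with intensity
$\pi^{-1/2}e^{-\xi-\eta^2}$. Its last particle distribution is $F_G$. It is
determinantal, with a kernel $M_P$ that equals the intensity on the diagonal
and vanishes elsewhere.

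For $\sigma\ge0$, Bender's interpolating kernel is
\begin{equation}\label{Msigma}
M_\sigma(\zeta_1,\zeta_2)=\frac1{4\pi^{5/2}}\int_{\R+i\delta_1}\int_{\R+i\delta_2}
\frac{e^{E(u_1,u_2)}}{-i(u_1+u_2)}\,\ud u_2\,\ud u_1,
\end{equation}
where
\[
E(u_1,u_2)=-\tfrac12(\sigma u_1+\eta_1)^2-\tfrac12(\sigma u_2-\eta_2)^2
+\tfrac i3(u_1^3+u_2^3)+i\xi_1u_1+i\xi_2u_2.
\]
The integral converges absolutely and does not depend on
$\delta_1,\delta_2>0$. Let $Z_\sigma$ be the determinantal process with kernel
$M_\sigma$, and $F_\sigma$ its last particle distribution. The existence of
$Z_\sigma$ is part of what is proved below.

Let $K_A(\xi_1,\xi_2)=\int_0^\infty\Ai(\xi_1+\lambda)\Ai(\xi_2+\lambda)\,\ud\lambda$
be the Airy kernel. The formulas
\[
\frac1{-i(u_1+u_2)}=\int_0^\infty e^{i\lambda(u_1+u_2)}\,\ud\lambda,\qquad
\Ai(\xi)=\frac1{2\pi}\int_{\R+i\delta}e^{iu^3/3+i\xi u}\,\ud u
\]
show that
$M_0(\zeta_1,\zeta_2)=\pi^{-1/2}e^{-(\eta_1^2+\eta_2^2)/2}K_A(\xi_1,\xi_2)$.
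Thus $Z_0$ is the process $Z_A$ obtained by giving the points of the Airy
process independent $N(0,1/2)$ second coordinates. Integrating out the
$\eta_j$ in \eqref{last} gives $F_0=F_{TW}$.

\begin{remark}
In the preprint of \cite{Bender} the denominator in \eqref{Msigma}, and in the
corresponding formula for $K_A$, is printed as $i(u_1+u_2)$. This is a sign
misprint, since it would make the density negative.
\end{remark}

\subsection{Edge scaling limits}
Given $\tilde a_n,\tilde b_n>0$ and $\tilde c_n\in\R$, introduce coordinates
$\zeta=(\xi,\eta)$ by
\begin{equation}\label{coordinates}
z=\tilde c_n+\tilde a_n\xi+i\tilde b_n\eta.
\end{equation}
Let $\tilde Z_n$ be the eigenvalue process of the ellipse ensemble with
parameter $\tau_n$ in these coordinates. Its last particle distribution
$F_n(t)$ is the probability that all eigenvalues have real part at most
$\tilde c_n+\tilde a_nt$.

\begin{theorem}[{Bender \cite[Theorem 2.5]{Bender}}]\label{main}
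Let $(\tau_n)_{n\geq1}$ be a sequence in $[0,1)$, and put
$\sigma_n=n^{1/6}\sqrt{1-\tau_n}$ and $\hat\tau_n=(1+\tau_n)/2$.
\begin{itemize}
\item[(i)] If $\sigma_n\to\infty$, take
\begin{gather*}
\tilde a_n=\hat\tau_n^{1/2}\frac{\sigma_nn^{-2/3}}{\sqrt{6\log\sigma_n}},\qquad
\tilde b_n=\hat\tau_n^{-1/4}\frac{\sigma_n^{5/2}n^{-2/3}}{(6\log\sigma_n)^{1/4}},\\
\tilde c_n=2\hat\tau_n+\tilde a_n\Big(3\log\sigma_n-\frac54\log(6\log\sigma_n)
-\log(2\pi\hat\tau_n^{3/4})\Big).
\end{gather*}
Then $\tilde Z_n\to Z_P$ weakly, and $F_n(t)\to F_G(t)$ for every $t$.
\item[(ii)] If $\sigma_n\to\sigma\in[0,\infty)$, take
\[
\tilde a_n=n^{-2/3},\qquad\tilde b_n=\sigma_nn^{-2/3},\qquad\tilde c_n=1+\tau_n.
\]
Then $\tilde Z_n\to Z_\sigma$ weakly, and $F_n(t)\to F_\sigma(t)$ for every
$t$. For $\sigma=0$ the limits are $Z_A$ and $F_{TW}$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{main}}
Section \ref{secformula} derives the integral formula and Section
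\ref{secestimate} bounds its integrand. Both are valid for all $\tau\in[0,1)$,
including $\tau=0$. Sections \ref{seci} and \ref{secii} then check the
hypotheses of Lemma \ref{criterion} for the kernel of $\tilde Z_n$,
\[
\tilde K_n(\zeta_1,\zeta_2)=\tilde a\,\tilde b\,K_n^\tau(z_1,z_2),
\]
where $z_j$ corresponds to $\zeta_j$ by \eqref{coordinates}. The index $n$ is
dropped from $\tau,\hat\tau,\tilde a,\tilde b,\tilde c$, and we put
\[
\kappa=\frac{1-\tau}{1+\tau}\in(0,1].
\]
Square roots are principal. Constants $C_t$ may depend on $t$ and on the
sequence $(\tau_n)$, but not on $n$ or $\zeta$.

\subsection{Integral formula for the correlation kernel}\label{secformula}
For $z_j=x_j+iy_j$, define the complex numbers
\[
x=\frac{z_1+\bar z_2}2,\qquad y=\frac{z_1-\bar z_2}{2i},\qquad X=\frac x{1+\tau}.
\]
When $z_1=z_2$, the numbers $x$ and $y$ are the real and imaginary parts of
that point.

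Mehler's formula \cite[(18.18.28)]{DLMF} states that for $|\lambda|<1$
\[
\sum_{k=0}^\infty\frac{H_k(a)H_k(b)}{2^kk!}\lambda^k
=\frac1{\sqrt{1-\lambda^2}}\exp\Big\{\frac{2ab\lambda-(a^2+b^2)\lambda^2}{1-\lambda^2}\Big\}.
\]
It holds for complex $a,b$, since the Taylor coefficients of the right hand
side are polynomials in $a,b$. Take $\lambda=\tau e^{-s}$ with $\re s\ge0$,
and use $z_1\bar z_2=x^2+y^2$ and $z_1^2+\bar z_2^2=2(x^2-y^2)$. This gives
the absolutely convergent expansion
\begin{equation}\label{mehler}
\begin{split}
G_s(z_1,z_2)&:=\sum_{k=0}^\infty e^{-ks}\phi_k(z_1)\overline{\phi_k(z_2)}\\
&\phantom{:}=\frac{n\exp\big\{\frac{nx^2}{e^s+\tau}+\frac{ny^2}{e^s-\tau}
-\frac n2(Q(z_1)+Q(z_2))\big\}}{\pi\sqrt{1-\tau^2}\sqrt{1-\tau^2e^{-2s}}}.
\end{split}
\end{equation}
For $\tau=0$ this is the exponential series. Both $x^2-(x_1^2+x_2^2)/2$ and
$y^2-(y_1^2+y_2^2)/2$ have real part $-|z_1-z_2|^2/4$, so at $s=0$
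\begin{equation}\label{fullsum}
|G_0(z_1,z_2)|=\frac n{\pi(1-\tau^2)}\exp\Big\{-\frac{n|z_1-z_2|^2}{2(1-\tau^2)}\Big\}.
\end{equation}

\begin{lemma}[cf.\ \cite{ADM}]\label{integral}
Let $h>0$ and write $s=h+i\theta$. Then
\begin{equation}\label{formula}
K_n^\tau(z_1,z_2)=\frac{ne^{nD}}{2\pi^2\sqrt{1-\tau^2}}
\int_{-\pi}^\pi\frac{e^{U(s)+V(s)}}{(e^s-1)\sqrt{1-\tau^2e^{-2s}}}\,\ud\theta,
\end{equation}
where
\begin{gather*}
U(s)=n\big(s-X^2f(s)\big),\qquad f(s)=(1+\tau)\frac{e^s-1}{e^s+\tau},\\
V(s)=\frac{ny^2}{e^s-\tau}-\frac{n(y_1^2+y_2^2)}{2(1-\tau)},\qquad
D=\frac{2i(x_1+x_2)(y_1-y_2)-|z_1-z_2|^2}{4(1+\tau)}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $e^{ns}/(e^s-1)=\sum_{j=-\infty}^{n-1}e^{js}$, termwise integration gives
\[
K_n^\tau(z_1,z_2)=\frac1{2\pi}\int_{-\pi}^\pi G_s(z_1,z_2)\frac{e^{ns}}{e^s-1}\,\ud\theta.
\]
Insert \eqref{mehler}, and use $x^2/(e^s+\tau)=x^2/(1+\tau)-X^2f(s)$ and
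$x^2-(x_1^2+x_2^2)/2=(1+\tau)D$.
\end{proof}

\subsection{An estimate on the whole contour}\label{secestimate}
From now on $0<h\le1$, $|\theta|\le\pi$ and $s=h+i\theta$. The triangle
inequality gives
\begin{equation}\label{trivial}
\begin{gathered}
|e^s-1|\ge h,\qquad|e^s-\tau|\ge e^h-\tau\ge h,\\
|1-\tau^2e^{-2s}|\ge1-\tau^2e^{-2h}\ge\max(1-\tau^2,h/2).
\end{gathered}
\end{equation}
The following lemma is the one real estimate in the proof.

\begin{lemma}\label{circle}
If $\re(X^2)\ge1/2$, then with $c=1/800$
\[
\re U(s)\le\re U(h)-cn(\kappa+h)\theta^2+\frac{8n}h|\im(X^2)|^2.
\]
\end{lemma}

\begin{proof}
We may assume $\theta\neq0$. We have $U(s)-U(h)=in\theta-nX^2d$, where
\[
d=f(s)-f(h)=\frac{(1+\tau)^2e^h(e^{i\theta}-1)}{(e^h+\tau)(e^s+\tau)}.
\]
As $|e^s+\tau|\le e^h+\tau\le(1+\tau)e^h$, we get
$|d|\ge e^{-h}|e^{i\theta}-1|\ge|\theta|/5$. Put $m=\kappa+h$. Since
$1/(e^{i\theta}-1)$ has real part $-1/2$, the real part of $1/d$ does not
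depend on $\theta$:
\[
\re\frac1d=\frac{e^h+\tau}{(1+\tau)^2}\re\Big(1+\frac{1+\tau e^{-h}}{e^{i\theta}-1}\Big)
=\frac{e^h-\tau^2e^{-h}}{2(1+\tau)^2}\ge\frac{h+1-\tau^2}8\ge\frac m8.
\]
Hence $\re d\ge m|d|^2/8$, and
\[
\re(X^2d)\ge\frac m{16}|d|^2-|\im(X^2)|\,|d|
\ge\frac m{32}|d|^2-\frac8m|\im(X^2)|^2.
\]
Now use $|d|\geq|\theta|/5$ in the first term and $m\geq h$ in the second.
\end{proof}

The pointwise limits will come from Taylor's formula. Write
\begin{equation}\label{split}
U(s)=n\big(s-f(s)\big)-n(X^2-1)f(s).
\end{equation}
Since $f=T/(1+\kappa T/2)$ with $T=2\tanh(s/2)$, we have as $s\to0$, uniformly
in $\tau$,
\begin{equation}\label{taylor}
s-f(s)=\frac\kappa2s^2+\frac{1-3\kappa^2}{12}s^3+\mathcal O(|s|^4).
\end{equation}

Finally, on the diagonal $z_1=z_2$ the numbers $X$ and $y$ are real, $D=0$,
and the last term in Lemma \ref{circle} vanishes. There, by \eqref{trivial}
and $X^2-1\ge2(X-1)$,
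\begin{equation}\label{diagonal}
\begin{gathered}
V(s)=-\frac{ny^2}{1-\tau}\cdot\frac{e^s-1}{e^s-\tau},\qquad\re V(s)\le V(h),\\
U(h)\le n\big(h-f(h)\big)-2n(X-1)f(h).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{main}, part (i)}\label{seci}
Put
\[
L=6\log\sigma_n=\log\big(n(1-\tau)^3\big),\qquad
\ell=\frac L2-\frac54\log L-\log(2\pi\hat\tau^{3/4}),
\]
so that $L\to\infty$, and define $h>0$ by $2n\kappa h^2=L$. The scaling
parameters become
\begin{equation}\label{parameters}
\tilde a=\sqrt{\frac{1-\tau^2}{2nL}}=\frac{1+\tau}{2nh},\qquad
\tilde b=\frac{1-\tau}{\sqrt{nh}},\qquad\tilde c=1+\tau+\tilde a\ell.
\end{equation}
The errors in Taylor's formula are controlled by
\begin{equation}\label{small}
\begin{gathered}
nh^3=(\hat\tau L)^{3/2}e^{-L/2}\to0,\\
Lh\le\frac{Lh}\kappa=2nh^3\to0,\qquad\frac{L^2}{nh}=4\kappa^2nh^3\to0.
\end{gathered}
\end{equation}

\emph{The density.} Let $\zeta_1=\zeta_2=(\xi,\eta)$. By \eqref{parameters}
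and \eqref{diagonal},
\[
X=1+\frac{\xi+\ell}{2nh},\qquad
V(s)=-\eta^2\,\frac{e^s-1}h\cdot\frac{1-\tau}{e^s-\tau}.
\]
In \eqref{formula} substitute $s=hw$ with $w=1+iv/\sqrt L$. Since
\[
\frac{n\tilde a\tilde b}{2\pi^2(1-\tau^2)\sqrt L}
=\frac1{4\pi^2\sqrt{nh^3L}}=\frac{e^{\ell-L/4}}{2\pi},
\]
the result is
\begin{equation}\label{poissonintegral}
\tilde K_n(\zeta,\zeta)=\frac1{2\pi}\int_{|v|\le\pi\sqrt L/h}
e^{U(s)+\ell-L/4+V(s)}\,\frac h{e^s-1}\sqrt{\frac{1-\tau^2}{1-\tau^2e^{-2s}}}\,\ud v.
\end{equation}

We first bound the integrand for $\zeta\in\Lambda_t$. Its last two factors
have modulus at most $1$, by \eqref{trivial}. Once $t+\ell\ge0$ we have
$X\ge1$, and as $n\kappa\theta^2=v^2/2$, Lemma \ref{circle} gives
$\re U(s)\le U(h)-cv^2/2$. By \eqref{taylor} and \eqref{small},
$n(h-f(h))=L/4+o(1)$ and $f(h)/h=1+o(1/L)$. Also $h=o(1-\tau)$. So
\eqref{diagonal} gives
\[
U(h)+\ell-L/4\le o(1)-(1+o(1))\xi,\qquad\re V(s)\le-(1+o(1))\eta^2,
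\]
where the $o(1)$ terms do not depend on $\zeta$ or $v$. For large $n$ the
modulus of the integrand is therefore at most
$C_te^{-\xi/2-\eta^2/2-cv^2/2}$, and
\begin{equation}\label{majorant}
\tilde K_n(\zeta,\zeta)\le C_te^{-\xi/2-\eta^2/2}\qquad\text{on }\Lambda_t.
\end{equation}
This is condition (b) of Lemma \ref{criterion}.

Now fix $\zeta$ and $v$. Then $w\to1$ and $s=o(1-\tau)$, so the last two
factors in \eqref{poissonintegral} tend to $1$ and $V(s)\to-\eta^2$. By
\eqref{taylor} and \eqref{small},
\[
n(s-f(s))=\frac L4w^2+o(1),\quad nh(X^2-1)=\xi+\ell+o(1),\quad
\frac{f(s)}h=w+o(1/L).
\]
Inserting this into \eqref{split} gives
\[
U(s)+\ell-\frac L4=-\frac{v^2}4-\xi w+iv\,\frac{L/2-\ell}{\sqrt L}+o(1)
\to-\frac{v^2}4-\xi,
\]
because $L/2-\ell=\mathcal O(\log L)$. By dominated convergence,
\[
\tilde K_n(\zeta,\zeta)\to\frac{e^{-\xi-\eta^2}}{2\pi}\int_\R e^{-v^2/4}\,\ud v
=\frac{e^{-\xi-\eta^2}}{\sqrt\pi}=M_P(\zeta,\zeta).
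\]

\emph{Off the diagonal.} Let $S=(-R,R)^2$ and
$\psi_k(\zeta)=(\tilde a\tilde b)^{1/2}\phi_k(z)$, and put
\[
\tilde G(\zeta_1,\zeta_2)=\tilde a\tilde b\,G_0(z_1,z_2)
=\sum_{k=0}^\infty\psi_k(\zeta_1)\overline{\psi_k(\zeta_2)}.
\]
For fixed $n$ the partial sums of this series are uniformly bounded, by the
Cauchy-Schwarz inequality and \eqref{fullsum}, so it can be integrated
termwise over $S^2$. Therefore
\begin{equation}\label{positivity}
\int_{S^2}|\tilde K_n|^2
=\sum_{j=0}^{n-1}\sum_{k=0}^{n-1}\Big|\int_S\psi_j\overline{\psi_k}\Big|^2
\le\sum_{j=0}^{n-1}\sum_{k=0}^{\infty}\Big|\int_S\psi_j\overline{\psi_k}\Big|^2
=\int_{S^2}\tilde K_n\overline{\tilde G}.
\end{equation}
By \eqref{majorant} and the Cauchy-Schwarz inequality, $\tilde K_n$ is bounded
on $S^2$, uniformly for large $n$. By \eqref{fullsum} and \eqref{parameters},
\[
\int_\R|\tilde G(\zeta_1,\zeta_2)|\,\ud\eta_2
\le\tilde a\sqrt{\frac{2n}{\pi(1-\tau^2)}}=\frac1{\sqrt{\pi L}}.
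\]
The other three variables range over $(-R,R)$, so the right hand side of
\eqref{positivity} is $\mathcal O(L^{-1/2})$. Thus $\tilde K_n\to0$ in
$L^2(S^2)$ for every $R$. As $M_P=0$ almost everywhere on $\R^4$, condition
(a) holds with $K=M_P$, and Lemma \ref{criterion} proves part (i). \qed

\subsection{Proof of Theorem \ref{main}, part (ii)}\label{secii}
Take $h=n^{-1/3}$. Then $1-\tau=\sigma_n^2h$ and
$z_j=1+\tau+h^2(\xi_j+i\sigma_n\eta_j)$, so
\[
X=1+\frac{h^2p_n}{1+\tau},\qquad
V(s)=\frac{hq_n^2}{e^s-\tau}-\frac{\eta_1^2+\eta_2^2}2,
\]
where
\[
p_n=\frac{\xi_1+\xi_2+i\sigma_n(\eta_1-\eta_2)}2,\qquad
q_n=\frac{\sigma_n(\eta_1+\eta_2)-i(\xi_1-\xi_2)}2.
\]
Let $p$ and $q$ be the same expressions with $\sigma$ in place of $\sigma_n$.
Substituting $s=hw$ with $w=1+iv$ in \eqref{formula} gives
\begin{equation}\label{airyintegral}
\tilde K_n(\zeta_1,\zeta_2)=\frac{e^{nD}}{2\pi^2\sqrt{1+\tau}}
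\int_{|v|\le\pi/h}e^{U(s)+V(s)}\,\frac h{e^s-1}\sqrt{\frac h{1-\tau^2e^{-2s}}}\,\ud v.
\end{equation}
By \eqref{trivial}, the product of the last two factors has modulus at most
$\sqrt2$. Note also that $nh\theta^2=v^2$.

\emph{The majorant.} Let $\zeta_1=\zeta_2=(\xi,\eta)\in\Lambda_t$. For large
$n$ we have $X^2\ge1/2$ on all of $\Lambda_t$, so $\re U(s)\le U(h)-cv^2$ by
Lemma \ref{circle}. By \eqref{diagonal} and \eqref{taylor},
\begin{gather*}
U(h)\le n\big(h-f(h)\big)-\frac{2f(h)}{(1+\tau)h}\,\xi\le C_t-\frac\xi2,\\
\re V(s)\le-\frac{e^h-1}{e^h-1+\sigma_n^2h}\,\eta^2\le-\frac{\eta^2}{1+\sigma_n^2}.
\end{gather*}
Hence $\tilde K_n(\zeta,\zeta)\le C_te^{-\xi/2-\eta^2/(2+\sigma^2)}$ on
$\Lambda_t$ for large $n$, which is condition (b).

\emph{The limit.} Fix $\zeta_1$ and $\zeta_2$. Then
$nD=in(y_1-y_2)+\mathcal O(h)$, and we pass to the equivalent kernel
$K_n'=e^{-in(y_1-y_2)}\tilde K_n$. We have $nh^3=1$, $\kappa\to0$,
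$n\kappa h^2\to\sigma^2/2$ and $nh(X^2-1)\to p$. So for fixed $v$, by
\eqref{split} and \eqref{taylor},
\[
U(s)\to\frac{w^3}{12}+\frac{\sigma^2w^2}4-pw,
\]
while
\[
\frac{e^s-1}h\to w,\qquad\frac{e^s-\tau}h\to w+\sigma^2,\qquad
\frac{1-\tau^2e^{-2s}}h\to2(w+\sigma^2).
\]
In particular $U(h)$ is bounded. Since $\im(X^2)=\mathcal O(h^2)$, Lemma
\ref{circle} shows that $\re U(s)+cv^2$ is bounded above, uniformly in $v$ and
large $n$. By \eqref{trivial}, $V(s)$ is uniformly bounded. Dominated
convergence in \eqref{airyintegral} now shows that $K_n'(\zeta_1,\zeta_2)$
tends to
\begin{equation}\label{limit}
\frac{e^{-(\eta_1^2+\eta_2^2)/2}}{4\pi^2}\int_\R
\exp\Big\{\frac{w^3}{12}+\frac{\sigma^2w^2}4-pw+\frac{q^2}{w+\sigma^2}\Big\}
\frac{\ud v}{w\sqrt{w+\sigma^2}}.
\end{equation}

To identify this limit, take $\delta_1=\delta_2=1/2$ in \eqref{Msigma} and put
$u_1=iw/2+r$, $u_2=iw/2-r$, with $w=1+iv$ and $(v,r)\in\R^2$. The Jacobian is
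$1$, the denominator $-i(u_1+u_2)$ equals $w$, and
\[
E(u_1,u_2)=-\frac{\eta_1^2+\eta_2^2}2+\frac{w^3}{12}+\frac{\sigma^2w^2}4-pw
-(w+\sigma^2)r^2-2qr.
\]
The Gaussian integral over $r$ contributes
$\sqrt{\pi/(w+\sigma^2)}\,e^{q^2/(w+\sigma^2)}$, which turns \eqref{Msigma}
into \eqref{limit}. So $K_n'\to M_\sigma$ pointwise. This gives condition (a),
and Lemma \ref{criterion} proves part (ii), including the existence of
$Z_\sigma$. \qed

\appendix
\section{Proof of Lemma \ref{criterion}}
Let $\rho_k^n$ and $\rho_k$ be the $k\times k$ determinants formed from $K_n$
and $K$. By Hadamard's inequality and (b),
$0\le\rho_k^n\le B(\zeta_1)\cdots B(\zeta_k)$ on $\Lambda_t^k$ for large $n$.
By (a), $\rho_k^n\to\rho_k$ in measure on bounded sets. Dominated convergence
gives
\begin{equation}\label{L1}
\rho_k^n\to\rho_k\ \text{ in }L^1(\Lambda_t^k),\qquad
\int_{\Lambda_t^k}\rho_k^n\le\|B\|_1^k.
\end{equation}

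In particular, each moment of the number of points of $Z_n$ in a bounded set
stays bounded as $n\to\infty$. The bound on first moments implies that a
subsequence converges in distribution, for the vague topology, to a point
process $Z$ \cite[Chapter 16]{Kallenberg}. The sum of a compactly supported
continuous function over $k$-tuples of distinct particles is a vaguely
continuous functional, and it is uniformly integrable by the bound on higher
moments. Hence $Z$ has correlation functions $\rho_k$. It has no multiple
points, because its second factorial moment measure has a density. It has
finitely many points in $\Lambda_t$, because $\rho_1\in L^1(\Lambda_t)$.

For measurable $g:\Lambda_t\to[0,1]$, expanding the product gives
\[
\mathbb E\prod_{\zeta\in Z_n\cap\Lambda_t}\big(1-g(\zeta)\big)
=\sum_{k=0}^\infty\frac{(-1)^k}{k!}\int_{\Lambda_t^k}
g(\zeta_1)\cdots g(\zeta_k)\,\rho_k^n\,\ud^k\zeta,
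\]
and the same holds for $Z$ with $\rho_k$. By \eqref{L1}, the $k$th term is at
most $\|B\|_1^k/k!$ in modulus and converges along the full sequence. So the
left hand side converges to the corresponding expectation for $Z$. The choice
$g=1$ gives \eqref{last}. If $A_1,\dots,A_m$ are disjoint bounded Borel sets,
choose $t$ so that $\Lambda_t$ contains them, and take
$g=\sum_j(1-\lambda_j)\mathbf 1_{A_j}$ with $\lambda_j\in[0,1]$. This shows
that the joint generating function of the numbers $|Z_n\cap A_j|$ converges to
that of the numbers $|Z\cap A_j|$, which is weak convergence. \qed

\end{document}
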